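\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent \textbf{Proof. }}
\newcommand{\done}{\hfill $\square$ \medskip}

\begin{document}

\title{A reciprocity law for dimers on the hexagon lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a periodic matrix weighting to every polygonal region of the hexagon lattice, and prove that the normalized partition function of one region, weighted by another, is symmetric in the two regions. It follows that the side lengths and the colors of the boxed $\bbZ_2\times\bbZ_2$ partition function can be exchanged. We also prove that this partition function is irreducible for every box with even sides.
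\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that for dimers on the hexagon lattice, the shape of a region and a periodic weighting of its edges can be traded for one another. The simplest case is a hidden symmetry of a generating function from Donaldson--Thomas theory, so we start there.

\begin{definition}
A \emph{3D Young diagram} is a finite order ideal in $(\bbZ_{\geq0})^3$; its elements are \emph{boxes}. The box $(i,j,k)$ has weight $p$, $q$, $r$ or $s$ according as $(i-k,j-k)$ is congruent to $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ modulo $2$. We weight a diagram by multiplying over its boxes, and write $Z^{a,b,c}(p,q,r,s)$ for the total weight of the diagrams in $[0,a)\times[0,b)\times[0,c)$. Throughout, $Q=pqrs$.
\end{definition}

If every box is given the weight $Q$ instead, the total is MacMahon's product~\cite{MacMahon}
\[
B_{a,b,c}=\prod_{i=1}^a\prod_{j=1}^b\frac{1-Q^{i+j+c-1}}{1-Q^{i+j-1}}.
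\]
With four colors, there is a product formula in the limit $a,b,c\to\infty$. Put $M(x)=\prod_{n\geq1}(1-xQ^n)^{-n}$ and $\widetilde M(x)=M(x)M(x^{-1})$. Then the limit is
\begin{equation}\label{eqn:infinite}
\frac{M(1)^4\,\widetilde M(qr)\widetilde M(qs)\widetilde M(rs)}
{\widetilde M(-q)\widetilde M(-r)\widetilde M(-s)\widetilde M(-qrs)},
\end{equation}
which is, up to signs, the Donaldson--Thomas partition function of the orbifold $\bbC^3/\bbZ_2\times\bbZ_2$~\cite{YB}.

Much less is known about finite boxes. Young~\cite{Young} introduced an operation called squishing, and used it to prove
\begin{equation}\label{eqn:young}
Z^{2a,2b,2c}(-Q,-1,-1,-1)=B_{a,b,c}^2.
\end{equation}
He also reported computer evidence that $Z^{2a,2b,2c}$ is typically irreducible apart from one small factor. Foster and Young~\cite{FY} later showed that squishing turns the colored model into Kenyon's $SL_2$ double dimer model~\cite{Kenyon}, and studied specializations at roots of unity. For asymptotics of hexagons with doubly periodic weights, see for instance~\cite{Charlier}.

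We shall prove that $Z^{2a,2b,2c}$ is irreducible in $\bbC[p,q,r,s]$ for all $a,b,c\geq1$ (Theorem~\ref{thm:irreducible}). Thus no factor of \eqref{eqn:infinite} survives in any such box. What the finite box has instead is a symmetry (Theorem~\ref{thm:boxes}): for all integers $a,b,c,\alpha,\beta,\gamma\geq0$,
\begin{multline}\label{eqn:boxes}
\frac{Z^{2a,2b,2c}(-Q^{1-\alpha-\beta-\gamma},-Q^\alpha,-Q^\beta,-Q^\gamma)}{B_{a,b,c}^2}\\
=\frac{Z^{2\alpha,2\beta,2\gamma}(-Q^{1-a-b-c},-Q^a,-Q^b,-Q^c)}{B_{\alpha,\beta,\gamma}^2}.
\end{multline}
Equation~\eqref{eqn:young} is the case $\alpha=\beta=\gamma=0$, in which the second box is empty. The specializations in \eqref{eqn:boxes} are Zariski dense, so the symmetry concerns the whole four-variable polynomial.

Equation~\eqref{eqn:boxes} is itself one case of our main result. To every simply connected tileable polygon $\Omega$ we attach a triple $R_\Omega$ of $d\times d$ matrices, where $d$ depends only on the angles of $\Omega$. Any such triple can be placed on the three families of parallel edges of a polygon, and this gives a normalized partition function $F$. We prove (Theorem~\ref{thm:main}) that
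\begin{equation}\label{eqn:main}
F_\Omega(R_{\Omega'})=F_{\Omega'}(R_\Omega)\qquad\text{for all }\Omega,\Omega'.
\end{equation}

The construction of $R_\Omega$ was suggested by Okounkov's ``quantum limit shape''~\cite{Okounkov}, a module presented by a $d\times d$ matrix of linear forms, which he attaches to a polygon with $3d$ sides. We borrow his coordinates and his magnetic translations, and Lemma~\ref{lemma:hexagon} is the counterpart of his computation of boundary points. The commutators in Section~\ref{sec:three} are modelled on those in Barth's description of vector bundles on the plane~\cite{Barth}. Our proofs do not depend on either theory.

\section{Matchings, and connections}

Let $e_1,e_2,e_3$ be the standard basis of $\bbZ^3$, with subscripts read modulo $3$, and put $|m|=m_1+m_2+m_3$. Fix an integer $\ell$. The hexagon lattice has a black vertex for each $m$ with $|m|=\ell$, a white vertex for each $m$ with $|m|=\ell+1$, and an edge \emph{of type $i$} from each black vertex $m$ to $m+e_i$. Its faces are indexed by the $f$ with $|f|=\ell-1$. The face $f$ has black vertices $f+e_k$ and white vertices $f+e_j+e_k$, $j\neq k$. Dually, the vertices are the triangles of a triangular lattice, and the faces are its lattice points.

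\begin{definition}
A \emph{region} $\Omega$ is the subgraph formed by the triangles inside a simple closed lattice polygon. We always assume that it has a (perfect) matching.
\end{definition}

Different regions may use different values of $\ell$. Write $N$ for the number of black vertices of $\Omega$, $\sigma\in\bbZ^3$ for their sum, and $\sigma+n$ for the sum of the white vertices. Then every matching has exactly $n_i$ edges of type $i$.

To \emph{flip} a matching at $f$ is to replace the edges of type $k+1$ at $f+e_k$, for $k=1,2,3$, by those of type $k-1$. We use three standard facts about regions; see~\cite{Lectures}. Any two matchings are related by flips and their inverses. All matchings contribute with the same sign to the determinant of the bipartite adjacency matrix. Two edge weightings with the same alternating product around each face differ by a rescaling at the vertices.

The hexagon $H_{a,b,c}$ has $\ell=a+b+c-2$, and consists of the vertices with
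\[
0\leq m_1<b+c,\qquad 0\leq m_2<c+a,\qquad 0\leq m_3<a+b.
\]
Here $n=(bc,ca,ab)$. Its matchings correspond to the diagrams in an $a\times b\times c$ box, and adding the box $(i,j,k)$ is a flip at
\begin{equation}\label{eqn:face}
f=(b-1+k-j,\ c-1+i-k,\ a-1+j-i).
\end{equation}

Let $\ip{\cdot}{\cdot}$ be the alternating form with $\ip{e_i}{e_{i+1}}=1$, and put $Q=t^6$. Let $\cB$ and $\cW$ be the $\bbC(t)$-vector spaces with bases $[m]$ indexed by the black and the white vertices of $\Omega$. We set $[m]=0$ when $m\notin\Omega$. Define maps $\cB\to\cW$ by
\[
K_i[m]=t^{\ip{e_i}{m}}[m+e_i],\qquad K=K_1+K_2+K_3.
\]
With these edge weights, a flip multiplies the weight of a matching by $t^6=Q$. So $\det K$ does not vanish at $t=1$, and for the hexagon it is $B_{a,b,c}$ up to a sign and a power of $t$.

\begin{definition}
A \emph{connection} of rank $d$ is a triple $A=(A_1,A_2,A_3)$ of isomorphisms from one $d$-dimensional vector space to another, over a field containing $\bbC(t)$. Its \emph{normalized partition function} on $\Omega$ is
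\[
F_\Omega(A)=\frac{\det\left(\sum_iK_i\otimes A_i\right)}{(\det K)^d\,\prod_i(\det A_i)^{n_i}}.
\]
\end{definition}

The numerator is the partition function of the $d$-fold dimer model with the matrix $A_i$ on the edges of type $i$~\cite{Kenyon,DKS}. The quotient does not depend on the choice of bases. It equals $1$ in rank one, and it is multiplicative when the $A_i$ are simultaneously block triangular. Consequently,
\begin{equation}\label{eqn:discard}
\text{diagonal blocks of rank one may be discarded without changing }F_\Omega.
\end{equation}

\section{Squishing}

In this section $\Omega=H_{a,b,c}$, $B=B_{a,b,c}$, and $A$ has rank two. Write
\[
C_A=\det(x_1A_1+x_2A_2+x_3A_3)=\sum_{i\leq j}C_{ij}x_ix_j,
\]
choose square roots of the $C_{ii}$, and put $X_k=C_{ij}/(\sqrt{C_{ii}}\sqrt{C_{jj}})$ for $\{i,j,k\}=\{1,2,3\}$. The elements of the ring
\[
\cE=\bbC[X_1^2,\,X_2^2,\,X_3^2,\,X_1X_2X_3]
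\]
are independent of these choices. We also put $P(A)=B^2F_\Omega(A)\prod_i(\det A_i)^{n_i}$.

\begin{lemma}\label{lemma:invariants}
$P$ is a polynomial in $Q$ and the entries of $A$. There is a $\Psi\in\cE[Q]$, equal to $1$ at $Q=0$, such that $B^2F_\Omega(A)=\Psi(X_1,X_2,X_3)$ for all $A$ of rank two.
\end{lemma}

\pf Each term of $\det(\sum K_i\otimes A_i)$ is supported on a multigraph of degree two, which is a union of two matchings. So the determinant has degree $2n_i$ in $A_i$, and its lowest power of $t$ comes only from two copies of the empty diagram. Dividing by that power gives $P$, a polynomial in $Q$ with constant term $\prod(\det A_i)^{n_i}$.

Now $P$ is invariant under $SL_2\times SL_2$, which acts on $2\times2$ matrices as the group $SO_4$ of the quadratic form $\det$. The $SO_4$-invariants of three vectors are the polynomials in their inner products~\cite{Weyl}, so $P$ is a polynomial in the $C_{ij}$. Since its degree in each $A_i$ is even, the exponents of $C_{12},C_{13},C_{23}$ in any monomial have the same parity. Divide by $\prod C_{ii}^{n_i}$. \done

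The next lemma is the squish map of~\cite{Young,FY}, written with determinants. From now on,
\[
(u,v,w)=(-q,-r,-s).
\]

\begin{lemma}\label{lemma:squish}
$Z^{2a,2b,2c}(p,q,r,s)=\Psi\left(\dfrac{1+vw}{\sqrt v\sqrt w},\ \dfrac{1+wu}{\sqrt w\sqrt u},\ \dfrac{1+uv}{\sqrt u\sqrt v}\right)$.
\end{lemma}

\pf The vertices of $H_{2a,2b,2c}$ fall into \emph{propellers}, one for each vertex $m$ of $H_{a,b,c}$. For black $m$, the propeller has center $2m+(1,1,1)$ and leaves $2m+(1,1,1)-e_i$. For white $m$, it has center $2m$ and leaves $2m+e_k$. Every other edge joins leaf $i$ of a black vertex $m$ to leaf $k$ of $m+e_j$, where $\{i,j,k\}=\{1,2,3\}$. Give this edge the weight $t^{\ip{e_j}{m}}\theta_{jk}$, where
\[
\theta_{12}=q,\quad\theta_{23}=r,\quad\theta_{31}=s,\quad\theta_{21}=\theta_{32}=\theta_{13}=1,
\]
and give the propeller edges weight $1$. A flip at a face congruent to $e_1$, $e_2$, $e_3$ or $(1,1,1)$ modulo $2$ then multiplies the weight by $q$, $r$, $s$ or $t^6/(qrs)=p$ respectively. By \eqref{eqn:face}, the weighted adjacency matrix has determinant $\pm Z^{2a,2b,2c}$ times a monomial.

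In each propeller, subtract the row or column of leaf $3$ from those of the other two leaves. The center now has a single nonzero entry, so the center and leaf $3$ may be deleted. What remains is $\sum K_j\otimes A_j$, where
\[
\sum_jx_jA_j=\begin{bmatrix}-(1+r)x_2&sx_3-x_1-x_2\\x_3-qx_1-rx_2&-(1+q)x_1\end{bmatrix}.
\]
Therefore
\begin{equation}\label{eqn:conic}
C_A=ux_1^2+vx_2^2+wx_3^2+(1+uv)x_1x_2+(1+vw)x_2x_3+(1+wu)x_1x_3.
\end{equation}
So the two sides of the lemma agree up to a signed monomial in $t,q,r,s$. Both tend to $1$ as $t\to0$ with $q,r,s$ fixed. \done

\section{Three lemmas on the connection of a region}\label{sec:three}

Let $\Omega$ be any region. Define diagonal operators on both $\cB$ and $\cW$ by $D_i[m]=t^{2\ip{e_i}{m}}[m]$, and note that $D_1D_2D_3=1$. The \emph{magnetic translations} are the maps $L_i=K_iD_i^{-1}$, so that $L_i[m]=t^{-\ip{e_i}{m}}[m+e_i]$. Put
\[
R_i=t\,L_{i+1}K^{-1}L_{i+2}-t^{-1}L_{i+2}K^{-1}L_{i+1}\ :\ \cB\to\cW.
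\]
These maps turn out to have very small rank. Let $\kappa_\phi$ be the number of corners of $\Omega$ with an interior angle of $\phi$ degrees, and put
\[
d(\Omega)=\tfrac13\left(-\kappa_{60}+\kappa_{120}+2\kappa_{240}+\kappa_{300}\right).
\]
For a hexagon, $d=2$.

Call a face $f$ \emph{black} if it meets $\Omega$ in all six of its vertices, or in a path with both ends black (possibly a single vertex). For such a face put $I_f=\{k:f+e_k\in\Omega\}$. Observe that
\begin{equation}\label{eqn:closed}
\text{if }f+e_j+e_k\in\Omega,\text{ then }j\in I_f\iff k\in I_f.
\end{equation}
Let $\cY\subset\cB$ be the span of the vectors $y_f=\sum_{k\in I_f}t^{\ip{e_k}{f}}[f+e_k]$, for $f$ black.

\begin{lemma}\label{lemma:kernel}
The $y_f$ are linearly independent, $\cY$ has codimension $d(\Omega)$, and $\ker R_i=\cY$ for each $i$.
\end{lemma}

\pf By \eqref{eqn:closed}, we have $L_iy_f=0$ if $i\notin I_f$, and otherwise
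\[
L_iy_f=\sum_{k=1}^3t^{\ip{e_k}{f}-\ip{e_i}{f+e_k}}[f+e_i+e_k]=t^{-\ip{e_i}{f}}K[f+e_i].
\]
In both cases $K^{-1}L_iy_f=t^{-\ip{e_i}{f}}[f+e_i]$. This proves independence. It also shows that $R_1y_f$ is a multiple of $(\mathbf 1_{3\in I_f}-\mathbf 1_{2\in I_f})[f+e_2+e_3]$, which is zero by \eqref{eqn:closed}. The same goes for $R_2$ and $R_3$.

Each vertex lies on three faces. So $N$ is the sum over all faces of $\frac23$ for each black vertex of $\Omega$ on the face, and $-\frac13$ for each white one. Subtract a further $1$ for each black face. A face with $1,2,3,4,5$ or $6$ vertices in $\Omega$ then contributes $-\frac13,\frac13,0,\frac23,\frac13$ or $0$, whatever their colors. Hence $N-\dim\cY=d(\Omega)$.

It remains to bound the kernel from above, and we may do so at $t=1$. There the operators $K^{-1}L_i$ sum to the identity, so their three commutators $K^{-1}R_i$ are equal. Let $y$ be in the kernel, and put $z_i=K^{-1}L_iy$. Then $y=\sum z_i$ and $L_jz_k=L_kz_j$. Fix a face $f$, and let $\epsilon_k$ be the coefficient of $[f+e_k]$ in $z_k$, or zero if $f+e_k\notin\Omega$. We have $\epsilon_j=\epsilon_k$ whenever $f+e_j+e_k\in\Omega$. So $\sum_k\epsilon_k[f+e_k]$ is a multiple of $y_f$ if $f$ is black, and is zero otherwise. Summing over $f$ gives $y\in\cY$. \done

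We now compare the $R_i$ with two connections of rank $N$, whose members are rescaled copies of $K$:
\[
U_i=D_i^{-1}KD_i^2,\qquad V_i=D_i^2KD_i^{-1}.
\]
Explicitly,
\begin{equation}\label{eqn:UV}
\begin{aligned}
U_i[m]&=\sum_jt^{\ip{e_j}{m}+2\ip{e_i}{m-e_j}}[m+e_j],\\
V_i[m]&=\sum_jt^{\ip{e_j}{m}+2\ip{e_i}{m+2e_j}}[m+e_j].
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:reduce}
The three maps $R_i$ have the same image, so they induce a connection
\[
R_\Omega:\ \cB/\cY\longrightarrow\operatorname{im}R_i
\]
of rank $d(\Omega)$. For every region $\Omega'$, we have $F_{\Omega'}(U)=F_{\Omega'}(R_\Omega)=F_{\Omega'}(V)$.
\end{lemma}

\pf For $j\neq k$, the number $\ip{e_j}{e_k}+2\ip{e_i}{e_k-e_j}$ is $\pm3$, and it changes sign when $j$ and $k$ are exchanged. So \eqref{eqn:closed} and \eqref{eqn:UV} give
\begin{equation}\label{eqn:rankone}
U_iy_f=t^{2\ip{e_i}{f}}y'_f,
\end{equation}
where
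\[
y'_f=\sum_{k\in I_f}t^{2\ip{e_k}{f}}[f+2e_k]+(t^3+t^{-3})\sum_{\substack{j,k\in I_f\\j<k}}t^{\ip{e_j+e_k}{f}}[f+e_j+e_k]
\]
does not depend on $i$. Thus the restriction of $U$ to $\cY$ is a direct sum of connections of rank one. Let $\cY'$ be its image.

Next we identify the quotient. Put $h=t^{-2}$ and
\[
G_i=D_i^{-1}KD_i=K_i+hK_{i+1}+h^{-1}K_{i+2}.
\]
Then $U_i=G_iD_i$, and $G_i-hG_{i+1}=(h^{-1}-h^2)K_{i+2}$. Moving the diagonal operators in $R_1$ to the right, we find
\[
R_1=t\left(hK_2G_2^{-1}K_3-K_3G_3^{-1}K_2\right)D_1.
\]
Express $K_2$ and $K_3$ in terms of the $G_i$, and expand. The result is $R_1=\varphi\, U_1$, where
\[
\varphi=\frac{t}{(h^{-1}-h^2)^2}\Big(h^3-1+h\sum_iG_{i+1}G_i^{-1}-h^2\sum_iG_iG_{i+1}^{-1}\Big).
\]
Since $\varphi$ is cyclically symmetric, $R_i=\varphi\, U_i$ for every $i$. Hence $\operatorname{im}R_i=\operatorname{im}\varphi$, and $\ker\varphi=\cY'$ by Lemma~\ref{lemma:kernel}. So $\varphi$ identifies the quotient connection $\cB/\cY\to\cW/\cY'$ with $R_\Omega$, and the first equality follows from \eqref{eqn:discard}.

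Finally, consider the region $-\Omega$, in which the colors are exchanged, and replace $t$ by $t^{-1}$. Its operators $K_i,L_i,D_i,U_i,R_i$ are the transposes of our $K_i,L_i,D_i,V_i,-R_i$. Transposing what we have just proved, we see that $V$ is block triangular, with one block $R_\Omega$ and all other blocks of rank one. \done

\begin{lemma}\label{lemma:hexagon}
The connection of $H_{a,b,c}$ has the same invariants $X_1,X_2,X_3$ as \eqref{eqn:conic} has at $(u,v,w)=(Q^a,Q^b,Q^c)$.
\end{lemma}

\pf If $|f|=\ell-1$, then $t^{2\ip{e_2-e_1}{f}}=\nu Q^{f_3}$, where $\nu=t^{2-2\ell}$. Give the face $f$ the label $f_3$, and give the edge from $m$ to $m+e_j$ the label $(m-e_j)_3$. By \eqref{eqn:UV}, the matrix $x_1U_1+x_2U_2$ is obtained from $U_1$ by multiplying each edge with label $k$ by $x_1+\nu Q^kx_2$.

All matchings have the same multiset of labels, because the number of matched edges between consecutive strips $m_3=\text{const}$ is fixed. So $\det(x_1U_1+x_2U_2)$ is proportional to the product of these linear factors over one matching. By \eqref{eqn:rankone}, passing to the quotient $R_\Omega$ removes the factor belonging to each black face. Exactly two factors remain, and we can find them.

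The strip $m_3=0$ has $c+1$ black and $c$ white vertices, so one matched edge has label $-1$. No black face has that label. The strip $m_3=a+b-1$ has $c$ black vertices, all matched within the strip, so $c$ matched edges have label $a+b-1$. Only $c-1$ black faces have that label. Therefore
\[
C_{R_\Omega}(x_1,x_2,0)=C_{11}\,(x_1+\nu Q^{-1}x_2)(x_1+\nu Q^{a+b-1}x_2),
\]
and cyclically. Normalize $C_{11}=1$, and take the square roots of the $C_{ii}$ to be powers of $t$. Then $X_3=Q^{(a+b)/2}+Q^{-(a+b)/2}$, and cyclically. \done

\section{Overlaying pairs of regions}

We can now prove \eqref{eqn:main}. The idea is to take one step in each of two regions at once. The resulting matrix can be read as a dimer model on either region, with the other region serving as the connection.

\begin{theorem}\label{thm:main}
For any two regions $\Omega$ and $\Omega'$,
\[
F_\Omega(R_{\Omega'})=F_{\Omega'}(R_\Omega).
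\]
\end{theorem}

\pf Use primes for the objects attached to $\Omega'$, and consider the maps $\cB\otimes\cB'\to\cW\otimes\cW'$ given by
\[
\mathbf K=\sum_iK_i\otimes U_i',\qquad\mathbf K'=\sum_jV_j\otimes K_j'.
\]
By \eqref{eqn:UV}, their entries from $(m,m')$ to $(m+e_i,m'+e_j)$ are $t^{\ip{e_i}{m}+\ip{e_j}{m'}}$ times
\[
t^{2\ip{e_i}{m'-e_j}}\qquad\text{and}\qquad t^{2\ip{e_j}{m+2e_i}}
\]
respectively. But
\[
\ip{e_i}{m'-e_j}-\ip{e_j}{m+2e_i}=\ip{m+e_i}{m'+e_j}-\ip{m}{m'}.
\]
So the two matrices differ by a rescaling of rows and columns, and
\begin{equation}\label{eqn:gauge}
\det\mathbf K=t^{2\ip{\sigma+n}{\sigma'+n'}-2\ip{\sigma}{\sigma'}}\det\mathbf K'.
\end{equation}
On the other hand, $\det U_i'=t^{2\ip{e_i}{\sigma'-n'}}\det K'$ and $\det V_j=t^{2\ip{e_j}{\sigma+2n}}\det K$. The definition of $F$ therefore gives
\begin{align*}
\det\mathbf K&=F_\Omega(U')\,(\det K)^{N'}(\det K')^N\,t^{2\ip{n}{\sigma'-n'}},\\
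\det\mathbf K'&=F_{\Omega'}(V)\,(\det K)^{N'}(\det K')^N\,t^{2\ip{n'}{\sigma+2n}}.
\end{align*}
When we substitute these into \eqref{eqn:gauge}, the powers of $t$ cancel, leaving $F_\Omega(U')=F_{\Omega'}(V)$. Now apply Lemma~\ref{lemma:reduce} to both sides. \done

Note what happens when $\Omega'$ is fixed and $\Omega$ is dilated. The matrix on the left of the theorem grows with the area of $\Omega$, while the matrix on the right keeps the size $N'd(\Omega)$.

\section{A symmetry of the $\bbZ_2\times\bbZ_2$ partition function}

\begin{theorem}\label{thm:boxes}
Equation~\eqref{eqn:boxes} holds for all integers $a,b,c,\alpha,\beta,\gamma\geq0$.
\end{theorem}

\pf Suppose that all six integers are positive, and let $\Omega=H_{a,b,c}$ and $\Omega'=H_{\alpha,\beta,\gamma}$. By Lemmas~\ref{lemma:invariants}, \ref{lemma:squish} and~\ref{lemma:hexagon}, the two sides of \eqref{eqn:boxes} are $F_\Omega(R_{\Omega'})$ and $F_{\Omega'}(R_\Omega)$. These are equal by Theorem~\ref{thm:main}.

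If, say, $\alpha=0$, then the right side is $1$. At $u=1$, the form \eqref{eqn:conic} is $(x_1+x_2+wx_3)(x_1+vx_2+x_3)$, which comes from a diagonal connection. So the left side is also $1$. \done

Each choice of $\alpha,\beta,\gamma$ now gives a closed formula which is valid for all boxes at once. For example, listing the twenty diagrams in a cube of side two gives
\[
Z^{2,2,2}=(1+Q)^2+p(1+q)(1+r)(1+s)(1+qrs),
\]
and so
\[
\frac{Z^{2a,2b,2c}(-Q^{-2},-Q,-Q,-Q)}{B_{a,b,c}^2}
=1-\frac{(1-Q^a)(1-Q^b)(1-Q^c)(1-Q^{a+b+c})}{Q^{a+b+c-1}(1+Q)^2}.
\]
Taken together, these formulas also give information about unspecialized colors.

\begin{corollary}
Expand $Z^{2a,2b,2c}/B_{a,b,c}^2$ as a power series in $\log Q$, $\log u$, $\log v$ and $\log w$. Every coefficient of total degree $k$ is a polynomial in $a,b,c$ of degree at most $k$.
\end{corollary}

\pf Let $\Phi_k^{a,b,c}$ be the homogeneous part of degree $k$. Comparing coefficients of $(\log Q)^k$ in \eqref{eqn:boxes} gives
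\[
\Phi_k^{a,b,c}(1,\alpha,\beta,\gamma)=\Phi_k^{\alpha,\beta,\gamma}(1,a,b,c).
\]
The right side is a polynomial in $a,b,c$ of degree at most $k$. By interpolation, each coefficient of $\Phi_k^{a,b,c}$ is a fixed linear combination of the left sides for $0\leq\alpha,\beta,\gamma\leq k$. \done

\section{Irreducibility}

We turn to Young's computer observation. Permuting the axes permutes $q,r,s$, so we assume that $a\geq b\geq c\geq1$. Write $Z=Z^{2a,2b,2c}$.

First we shrink the determinant $P$ in the case $A_3=I$. After rescaling at the vertices, we may give the edge of type $1$ at $m$ the weight $Q^{a+b-1-m_3}$, and all other edges weight $1$. The edges of type $3$ pair the black vertices outside the strip $m_3=a+b-1$ with the white vertices outside the strip $m_3=0$. Eliminate these pairs one strip at a time, recording $m_1$ as a power of a variable $x$. The vertices which remain have $0\leq m_1<c$ (black) and $b\leq m_1<b+c$ (white). Hence $P=\det T$, up to a sign and a power of $t$, where $T$ sends a vector polynomial $y(x)$ of degree less than $c$ to the coefficients of $x^b,\dots,x^{b+c-1}$ in $\Pi(x)y(x)$, and
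\[
\Pi(x)=(A_2+Q^{a+b-1}xA_1)\cdots(A_2+QxA_1)(A_2+xA_1).
\]

\begin{lemma}\label{lemma:content}
$Z$ has no nonconstant factor in $\bbC[Q]$.
\end{lemma}

\pf By Lemmas~\ref{lemma:invariants} and~\ref{lemma:squish}, it suffices to show that $\det T$ is not identically zero in $A_1,A_2$ at any value $Q\neq0$. Take
\[
A_1=\begin{bmatrix}1&0\\ \varepsilon&0\end{bmatrix},\qquad
A_2=\begin{bmatrix}0&\varepsilon\\0&1\end{bmatrix}.
\]
These are idempotent, and each change of letter in a product of them costs a factor $\varepsilon$. So for $0<k<a+b$, the coefficient of $x^k$ in $\Pi$ is
\[
\varepsilon\begin{bmatrix}0&Q^{k(a+b-1)-\binom k2}\\Q^{\binom k2}&0\end{bmatrix}+O(\varepsilon^2).
\]
Thus $\det T=O(\varepsilon^{2c})$, and its coefficient of $\varepsilon^{2c}$ is a product of two Vandermonde determinants. Up to a signed power of $Q$, that coefficient is $\prod_{i\neq j}(1-Q^{i-j})$, where $1\leq i,j\leq c$.

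Now let $\varepsilon^2=1-Q^k$, with $0<k<c$. The equation $(A_2+xA_1)y(x)=y(Qx)$ is solved by $y=\sum_j(g_j,h_j)^Tx^j$, where $(g_0,h_0)=(\varepsilon,1)$ and
\[
h_j=\frac{\varepsilon\,g_{j-1}}{Q^j-1},\qquad g_j=\frac{Q^j-Q^k}{Q^j(Q^j-1)}\,g_{j-1}.
\]
This is a polynomial of degree $k$, and $\Pi y=y(Q^{a+b}x)$. Since $c\leq b$, the vectors $x^ly$ with $0\leq l<c-k$ lie in $\ker T$.

If instead $\varepsilon^2=1-Q^{-k}$, take the solution $y^*$ for $Q^{-1}$, and let $y$ be $x^ky^*(1/x)$ with its two entries exchanged. Then $(A_2+xA_1)y(x)=Q^{-k}x\,y(Qx)$, so $x^{a+b}$ divides $\Pi y$. Since $c\leq a$, we again get $c-k$ independent vectors in $\ker T$.

It follows that
\[
\det T=\varepsilon^{2c}\,E(\varepsilon)\prod_{i\neq j}(1-\varepsilon^2-Q^{i-j}),\qquad E\in\bbC[Q^{\pm1}][\varepsilon].
\]
By the first paragraph, $E(0)$ is a signed power of $Q$. So no factor vanishes identically at any $Q\neq0$. \done

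The main step takes place at $Q=1$, and it uses the following polynomials. For $0\leq i\leq c$, put $Y_i=(1-\mu z)^{2i}(1-z)^{b+c}$, write $1/Y_i=\sum h_kz^k$, and let
\[
S_i(\mu)=\det(h_{a-i+k-l})_{0\leq k,l<c+i}.
\]
By the Jacobi--Trudi identity, $S_i$ is the Schur function of a rectangle with $c+i$ rows of length $a-i$, evaluated at $b+c$ ones and $2i$ copies of $\mu$. So $S_i$ has degree $2i(a-i)$, and it is positive at $\mu=0$ and $\mu=1$.

\begin{lemma}\label{lemma:coprime}
For $0\leq i<c$, the polynomials $S_i$ and $S_{i+1}$ have no common root.
\end{lemma}

\pf We use the Wronskian argument of Mason and Stothers~\cite[IV.7]{Lang}. Suppose that $S_i(\mu)=0$, so that $i\geq1$ and $\mu\neq0,1$. A kernel vector of the matrix above gives nonzero polynomials $f,g$ with
\[
\deg f<a-i,\qquad\deg g<c+i,\qquad g\equiv Y_if\pmod{z^{a+c}}.
\]
The Wronskian of $Y_if$ and $g$ is nonzero, since $\deg Y_i>\deg g$. Its degree is at most $a+b+2c+2i-3$, and it is divisible by
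\[
(1-\mu z)^{2i-1}(1-z)^{b+c-1}z^{a+c-1},
\]
which has exactly that degree. Hence $\deg f=a-i-1$. Moreover $f$ is prime to $1-\mu z$ and to $g$, since a common factor would give the Wronskian a further zero.

Suppose also that $S_{i+1}(\mu)=0$, with corresponding polynomials $\tilde f,\tilde g$. Then $f\tilde g-(1-\mu z)^2\tilde fg$ is divisible by $z^{a+c}$ and has smaller degree, so it is zero. Thus $f$ divides $\tilde f$, which is nonzero and has degree less than $a-i-1$. This is impossible. \done

\begin{lemma}\label{lemma:Qone}
At $Q=1$, $\Psi$ is not a product of two nonconstant elements of $\cE$.
\end{lemma}

\pf Put $Q=1$, and suppose that $\Psi=\Psi'\Psi''$ is such a product. Multiply $\Psi'$ by the smallest powers $(\det A_i)^{k_i}$ which make it a polynomial $P'$ in the entries of $A$, and define $P''$ likewise. Then $P$ is $P'P''$ times nonnegative powers of the $\det A_i$.

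On triangular connections, $\Psi$ is a nonzero constant by \eqref{eqn:discard}. There $\Psi'$ and $\Psi''$ are Laurent polynomials in the diagonal entries, so they are monomials. They have degree zero in each $A_i$, and they are unchanged when the two diagonal entries of every $A_i$ are exchanged. So they are constant on triangular connections. It follows that $k_1>0$. Indeed, if $k_1=0$ then $\Psi'$ does not involve $A_1$; since a generic pair $A_2,A_3$ can be made diagonal, $\Psi'$ would be constant. The same holds for $\Psi''$.

\emph{A family of connections.} Let $\cO_0=\bbC[\lambda,\lambda^{-1},(\lambda-1)^{-1}]$ and $\cO=\cO_0[[\delta,\eta]]$, and put
\[
g_1=(z-\lambda-\delta)(z-1),\qquad g_2=(z-\lambda)z,\qquad g_3=z-\lambda-\delta\eta.
\]
Let $A_3=I$, and define $A_1,A_2$ on polynomials $y$ of degree at most one by
\[
g_3y=g_1A_1y+g_2A_2y.
\]
In the basis $z,\,z-\lambda$, the map $A_1$ is diagonal, with entries $\eta/(\lambda-1)$ and $-(\lambda+\delta\eta)/(\lambda+\delta)$. Hence $A_2$ also has entries in $\cO$. At $\delta=0$ it is triangular, with diagonal entries $(1-\eta)/\lambda$ and $1$. So $\det A_1$ is $\eta$ times a unit, and $\det A_2$ is a unit. Regard $P,P',P''$ as elements of $\cO$. By the previous paragraph,
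\begin{equation}\label{eqn:nonunit}
\text{modulo $\delta$, each of $P',P''$ is a unit times a positive power of $\eta$.}
\end{equation}

\emph{A residue formula for $P$.} Identify vector polynomials in $x$ of degree less than $k$ with polynomials in $z$ of degree less than $2k$, by $x^ly\mapsto g_1^lg_2^{k-1-l}y$. Then $A_2+xA_1$ becomes multiplication by $g_3$. So $T$ becomes multiplication by $g_3^{a+b}$, from polynomials of degree less than $2c$ to polynomials of degree less than $2(a+b+c)$, taken modulo those divisible by $g_1^{b+c}$ and those divisible by $g_2^{a+c}$. The target is dual to the source under the pairing
\[
(f,g)\longmapsto\Big(\Res_{z=\lambda}+\Res_{z=0}\Big)\frac{fg}{g_1^{b+c}g_2^{a+c}}.
\]
(Multiples of $g_1^{b+c}$ pair to zero because there is no residue at infinity. A $g$ which pairs to zero with every $f$ is divisible by $g_2^{a+c}$, so it vanishes.)

These identifications are isomorphisms whenever $g_1$ and $g_2$ are coprime, that is, whenever $\delta(\lambda-1)(\lambda+\delta)\neq0$. So their determinants are units of $\cO$ times powers of $\delta$. Up to such a factor, $P$ equals
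\[
\tau=\det\Big(\big(\Res_{z=\lambda}+\Res_{z=0}\big)z^{k+l}\rho(z)\Big)_{0\leq k,l<2c},
\qquad\rho=\frac{g_3^{a+b}}{g_1^{b+c}g_2^{a+c}}.
\]
By Heine's formula for a Hankel determinant,
\[
\tau=\sum_{j=0}^{2c}\frac1{j!\,(2c-j)!}\ \Res_{z_1,\dots,z_j=\lambda}\ \Res_{z_{j+1},\dots,z_{2c}=0}\ \prod_{k<l}(z_k-z_l)^2\prod_l\rho(z_l).
\]
In the $j$th term, substitute $z_l=\lambda+\delta\eta\zeta_l$ for $l\leq j$. This extracts the factor $\delta^{j^2-2cj}\eta^{j(j+b-c)}$ and leaves an element of $\cO$. Put $j=c-i$. Then
\begin{equation}\label{eqn:expansion}
\delta^{c^2}\tau=\sum_{i=-c}^c\delta^{i^2}\eta^{(b-i)(c-i)}\,\tau_i,\qquad\tau_i\in\cO.
\end{equation}

Let $i\geq0$, and set $\delta=\eta=0$ in $\tau_i$. The two groups of variables separate. The $\zeta_l$ give the $j\times j$ Hankel determinant of the residues of $\zeta^{k+l}(\zeta-1)^{a+b}\zeta^{-a-c}$. Up to sign, this is $\det\binom{a+b}{a+c-j+k-l}$, which is positive because it counts the diagrams in a $j\times(a+c-j)\times(b-c+j)$ box. The other variables give the Hankel determinant of size $c+i$ for $(z-\lambda)^{-2i}(z-1)^{-b-c}z^{-a-c}$. Therefore the constant term of $\tau_i$ is $S_i(1/\lambda)$ times a unit of $\cO_0$.

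In particular, \eqref{eqn:expansion} is divisible by neither $\delta$ nor $\eta$. By \eqref{eqn:nonunit}, $\delta$ does not divide $P$. So \eqref{eqn:expansion} equals $P$, and also $P'P''$, up to units.

\emph{The Newton polygon.} The Newton polygon of \eqref{eqn:expansion} has the vertices $(i^2,(b-i)(c-i))$ for $0\leq i\leq c$, and no other monomial lies on its bounded edges. Up to a monomial, the terms on the $i$th edge form a binomial
\[
\tau_{i-1}(0,0)+\tau_i(0,0)\,\theta^e,
\]
where $\theta$ is a primitive Laurent monomial in $\delta,\eta$ and $e$ divides $2i-1$.

This binomial is irreducible over $\bbC(\lambda)$. Otherwise the ratio of its coefficients would be a $\pi$th power, for some prime $\pi$ dividing $e$~\cite[VI.9.1]{Lang}. By Lemma~\ref{lemma:coprime}, $\pi$ would then divide both $\deg S_i=2i(a-i)$ and $\deg S_{i-1}=2(i-1)(a-i+1)$. As $\pi$ divides $2i-1$, it would divide both $a-i$ and $a-i+1$, which is absurd.

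So each bounded edge comes entirely from $P'$ or entirely from $P''$. Each factor supplies at least one edge, by \eqref{eqn:nonunit} and because $\eta$ divides neither factor. Hence there is an $i$ with $1\leq i<c$ such that edges $i$ and $i+1$ come from different factors. The coefficient $\tau_i(0,0)$ at their common vertex is, up to a unit, a vertex coefficient of $P'$ times a vertex coefficient of $P''$. One of these divides $\tau_{i-1}(0,0)$ in $\cO_0$, and the other divides $\tau_{i+1}(0,0)$. So every root of $S_i$ is a root of $S_{i-1}$ or of $S_{i+1}$. Since $\deg S_i>0$, this contradicts Lemma~\ref{lemma:coprime}. \done

\begin{theorem}\label{thm:irreducible}
For all $a,b,c\geq1$, the polynomial $Z^{2a,2b,2c}$ is irreducible in $\bbC[p,q,r,s]$.
\end{theorem}

\pf Let $\Lambda=\bbC[u^{\pm1},v^{\pm1},w^{\pm1}]$. Since $Z$ has constant term $1$, it is enough to prove irreducibility in $\Lambda[Q]$. Normalize the irreducible factors to equal $1$ at $Q=0$.

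The coefficients of $Z$ in $p,q,r,s$ are nonnegative, so its Newton polytope in $u,v,w$ does not shrink when we put $Q=1$. The same is then true of each factor. By Lemma~\ref{lemma:content}, no factor becomes a monomial at $Q=1$.

By Lemma~\ref{lemma:squish}, $Z$ is $\Psi$ evaluated at $X_i=\xi_i+\xi_i^{-1}$, where $\xi_1=\sqrt v\sqrt w$ and cyclically. The ring $\Lambda$ is spanned by the Laurent monomials in $\xi_1,\xi_2,\xi_3$ whose three exponents have the same parity. The inversions of the $\xi_i$ generate an abelian group $\Gamma$ of order $8$ acting on $\Lambda$, and its ring of invariants is $\cE$. Thus $\Gamma$ permutes the factors of $Z$, and the product over any orbit lies in $\cE[Q]$. By Lemma~\ref{lemma:Qone}, the factors form a single orbit, each occurring once.

Suppose that there is more than one factor. Then some generator of $\Gamma$ moves all of them. Say it is the inversion of $\xi_1$; the other cases are alike. This generator is $(u,v,w)\mapsto(uvw,1/w,1/v)$, which acts trivially when $vw=1$. Since it pairs off the factors, $Z(p,q,r,1/r)$ is the square of a Laurent polynomial. So is its lowest term in $q$, which counts the diagrams supported on the second and third axes:
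\[
1+p(1+r)(1+r^{-1})\sum_{j<b}(pr)^j\sum_{k<c}(p/r)^k.
\]
Now give $p$ degree $1$ and $r$ degree $-1$. The part of lowest degree is $1+pr+\dots+(pr)^b$, and this is not a square. \done

In particular, the factor $1-p$ mentioned in~\cite{Young} does not occur in $Z^{2a,2b,2c}$.

\section{Conclusions}

Theorem~\ref{thm:irreducible} shows that the factors of \eqref{eqn:infinite} appear only in the limit, while Theorem~\ref{thm:boxes} shows that \eqref{eqn:young} is the first of a dense family of exact evaluations. We have not deduced \eqref{eqn:infinite} from these evaluations. The difficulty is visible in the example after Theorem~\ref{thm:boxes}, where the right side diverges as the box grows.

We have also not treated colored boxes with odd sides. Irreducibility can fail there, since $Z^{3,1,1}=(1+p)(1+pq)$. Finally, the proof of Theorem~\ref{thm:main} uses little more than magnetic translations and one local vector for each face, so it is natural to ask for a similar law on the square lattice and on other periodic bipartite graphs.

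\end{document}
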